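\documentclass[english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\d{\partial}
\def\eps{\varepsilon}
\def\SS{{\mathbb S}}
\def\TT{{\mathbb T}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\numberwithin{equation}{section}

\title[Circulation and stability for QHD]{Quantized circulation and the stability of multidimensional QHD systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 35Q40; Secondary: 76Y05, 35Q35, 35B53.}
\keywords{Quantum hydrodynamics, stability, vortices, quantized circulation, chemical potential}

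\begin{document}

\begin{abstract}
We study the sequential stability of weak solutions to the quantum hydrodynamic (QHD) system with bounded generalized chemical potential, in two and three dimensions. Stability was known for flows without vacuum and for spherically symmetric flows, hence only in the absence of vortices. We show that, once vortices are allowed, it depends on the quantization of circulation.

If the nonzero circulations stay away from zero, bounded sequences of solutions with continuous density (H\"older continuous in dimension three) are strongly compact, whatever the geometry of the vacuum. Without this hypothesis stability is false: for the planar Gross--Pitaevskii pressure we construct global, energy conserving solutions with uniform bounds whose weak limit is neither irrotational nor a solution. In the plane we also show that the only possible defect is an additional pressure, which dominates the vorticity of the limit.
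\end{abstract}

\maketitle

\section{Introduction}

The density $\rho$ and the current $J$ of a superfluid or of a Bose--Einstein condensate are governed by the quantum hydrodynamic (QHD) system
\begin{equation}\label{eq:QHD}
\left\{\begin{aligned}
&\d_t\rho+\diver J=0\\
&\d_tJ+\diver\Big(\frac{J\otimes J}{\rho}\Big)+\nabla p(\rho)=\frac12\rho\nabla\Big(\frac{\Delta\sqrt\rho}{\sqrt\rho}\Big).
\end{aligned}\right.
\end{equation}
We take $x\in\R^d$ with $d=2,3$, and $p(\rho)=\frac{\gamma-1}{\gamma}\rho^\gamma$ with $\gamma>1$. Following Antonelli and Marcati \cite{AM1,AM2}, we use the unknowns $u=\sqrt\rho$ and $\Lambda$, with $J=u\Lambda$, and we set
\[
K=|\nabla u|^2+|\Lambda|^2,\qquad \TT=\nabla u\otimes\nabla u+\Lambda\otimes\Lambda .
\]
The energy is $E=\int\frac12K+\frac1\gamma\rho^\gamma\,dx$. A weak solution satisfies
\begin{equation}\label{eq:weak}
\d_t\rho+\diver J=0,\qquad \d_tJ+\diver\TT+\nabla p(\rho)=\tfrac14\nabla\Delta\rho
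\end{equation}
in distributions, together with the generalized irrotationality condition
\begin{equation}\label{eq:irr}
\nabla\wedge J=2\nabla u\wedge\Lambda .
\end{equation}
This condition confines the vorticity to the vacuum $\{\rho=0\}$. It does not quantize it: the circulation around a vortex can be any real number.

The global solutions of \cite{AM1,AM2} come from wave functions solving a nonlinear Schr\"odinger equation. Antonelli, Marcati and Zheng \cite{AMZ1,AMZ2} proposed to build a theory on the hydrodynamic variables alone. Its compactness is to come from a bound on $\d_tu$ and on the generalized chemical potential (GCP) $\lambda$, defined by
\begin{equation}\label{eq:lambda}
u\lambda=-\tfrac14\Delta\rho+\tfrac12K+\rho^\gamma .
\end{equation}

\begin{defn}
A \emph{GCP solution} on $(0,T)\times\R^d$ is a pair $(u,\Lambda)$ with $u\ge0$ which satisfies \eqref{eq:weak}, \eqref{eq:irr} and \eqref{eq:lambda} for some $\lambda$, and for which
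\[
\mathcal N:=\|u\|_{L^\infty_tH^1_x}+\|\Lambda\|_{L^\infty_tL^2_x}+\|\d_tu\|_{L^\infty_tL^2_x}+\|\lambda\|_{L^\infty_tL^2_x}<\infty .
\]
We call it \emph{continuous} if $u$ is continuous on $(0,T)\times\R^d$.
\end{defn}

The stability problem asks whether a sequence of GCP solutions with bounded $\mathcal N$ has a subsequence converging to a solution. In one dimension, vacuum is allowed in the results of \cite{AMZ1}. For $d\ge2$ the answer is positive in \cite{AMZ2} if the densities are continuous and positive, or if the solutions are spherically symmetric with continuous energy density. The recent work of Zheng \cite{Z} also requires positive density. These hypotheses give an $H^2$ wave function at each time, and they all exclude vortices. The general multidimensional case was left open in \cite{AMZ2}.

We show that the answer with vortices depends on their circulation. For a continuous GCP solution and almost every $t$, the velocity $v=J/\rho$ has a continuous potential near each point of $\{u(t)>0\}$, see Lemma \ref{lem:basic}. Its circulation along closed curves in that set is therefore defined.

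\begin{defn}\label{def:gap}
A continuous GCP solution has \emph{circulation gap} $\kappa>0$ if, for almost every $t$, every circle $\Gamma\subset\{u(t)>0\}$ satisfies
\[
\oint_\Gamma v\cdot d\vec l=0\qquad\text{or}\qquad\Big|\oint_\Gamma v\cdot d\vec l\,\Big|\ge\kappa .
\]
\end{defn}

The Onsager--Feynman quantization rule gives the gap $\kappa=2\pi$. A planar flow with finitely many vortices of fixed, arbitrary real strengths also has a gap. We now state the main results.

\subsection{Stability of solutions with vacuum and vortices}

\begin{thm}[Stability]\label{thm:stab}
Let $d\in\{2,3\}$, $\gamma>1$ and $T<\infty$. Let $(u_n,\Lambda_n)$ be continuous GCP solutions with $\mathcal N\le M$ and with a common circulation gap $\kappa$. If $d=3$, assume also that $u_n(t)$ is locally H\"older continuous for almost every $t$, with exponent and constants that may depend on $n$ and $t$. Then:
\begin{itemize}
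\item[(i)] $u_n$ is bounded in $L^\infty(0,T;C^{0,\beta}(\R^d))$ whenever
\[
0<\beta<\beta_\kappa:=\min\Big\{\frac{\kappa}{2\pi},\frac12\Big\};
\]
\item[(ii)] along a subsequence,
\[
u_n\to u\ \text{ in }C([0,T];H^1_{loc}(\R^d)),\qquad \Lambda_n\to\Lambda\ \text{ in }C([0,T];L^2_{loc}(\R^d)),
\]
and the limit is a continuous GCP solution with $\mathcal N\le M$ and circulation gap $\kappa$.
\end{itemize}
\end{thm}

\begin{rem}
The theorem contains the stability theorem of \cite{AMZ2}. Under either hypothesis made there, all circulations vanish and $u_n$ is the modulus of a function in $L^\infty_tH^2_x$, as shown in that paper. The convergence is now uniform in time, so it includes the initial data. If the initial energies converge to the energy of the limiting datum, the inequality $E(t)\le E(0)$ passes to the limit by lower semicontinuity.

The $H^2$ lifting is not available in our setting. Near a planar vortex of circulation $\kappa\le\pi$ one can have $u=|x|^{\kappa/2\pi}$, and then $\Delta\rho\notin L^2_{loc}$. Even with zero circulation, the steady pressureless flow $u=|\RE z^{3/2}|$, $\Lambda=0$, has no $H^2_{loc}$ wave function.
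\end{rem}

\subsection{The limit system in the plane}

In two dimensions we can describe the weak limits without assuming a gap.

\begin{thm}[Vortex pressure]\label{thm:limit}
Let $d=2$, $\gamma>1$, $T<\infty$, and let $(u_n,\Lambda_n)$ be continuous GCP solutions with $\mathcal N\le M$. Along a subsequence, $(u_n,\nabla u_n,\Lambda_n)\to(u,\nabla u,\Lambda)$ in $L^q_{loc}((0,T)\times\R^2)$ for all $q<2$. There are nonnegative measures $\Pi(t)$ on $\R^2$, with uniformly bounded mass, such that
\begin{equation}\label{eq:limit}
\left\{\begin{aligned}
&\d_t\rho+\diver J=0\\
&\d_tJ+\diver\TT+\nabla\big(p(\rho)+\Pi\big)=\tfrac14\nabla\Delta\rho\\
&|\nabla\wedge J-2\nabla u\wedge\Lambda|\le2\Pi .
\end{aligned}\right.
\end{equation}
The limit satisfies \eqref{eq:weak} if and only if $\Pi=0$, and this holds if and only if $(\nabla u_n,\Lambda_n)$ converges in $L^2_{loc}$. If $\nabla u_n\wedge\Lambda_n\ge0$ for all $n$, then $2\Pi=\nabla\wedge J-2\nabla u\wedge\Lambda$.
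\end{thm}

For a smooth limit the last identity reads $\Pi=\frac12\rho|\nabla\wedge v|$. This is the form of the vortex pressure in the Hall--Vinen--Bekarevich--Khalatnikov description of rotating helium \cite{BK}.

\subsection{Failure of stability without a gap}

The measure $\Pi$ can be nonzero, so the stability problem has a negative answer in general.

\begin{thm}[Counterexample]\label{thm:ce}
Let $d=2$ and $\gamma=2$. There are continuous GCP solutions on $\R\times\R^2$, indexed by $n\ge2$, with the following properties.
\begin{itemize}
\item[(i)] They conserve mass and energy, their densities are locally H\"older continuous, and $\mathcal N$ is bounded independently of $n$.
\item[(ii)] All circulations of the $n$-th solution belong to $2\pi n^{-2}\Z$.
\item[(iii)] A subsequence converges weakly to a pair which violates \eqref{eq:irr} at every time, and which violates the momentum equation on every time interval.
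\end{itemize}
\end{thm}

The mechanism is visible in the multivalued holomorphic function $(z^n-1)^{1/n}$. It defines a steady pressureless flow, of infinite mass, with $\lambda=0$ and with $n$ vortices of circulation $2\pi/n$. Its modulus tends to $\max\{1,|z|\}$. Thus the cores disappear and leave a vortex sheet on a circle where the density equals one.

Takabayasi and Wallstrom \cite{W} observed that quantization has to be added to \eqref{eq:QHD} in order to recover Schr\"odinger's equation. See \cite{RP,KM} for recent accounts, and \cite{B} for the lifting problem. Theorems \ref{thm:stab} and \ref{thm:ce} give quantization a role inside the hydrodynamic theory. Any fixed quantum of circulation makes the class of solutions compact, and compactness can fail when the quantum tends to zero. The continuity assumptions are used in our proofs, and the counterexample is constructed only for $d=\gamma=2$. We do not address the Cauchy problem for general non-quantized data.

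Our main observation is that the momentum equation, which holds across the vacuum, forces almost every time slice to satisfy the inner variation identity of harmonic map theory. Several known tools then become available. We use the frequency function of Almgren \cite{A}, Federer's dimension reduction, and the blow-up of H\"older quotients as in \cite{NTTV}. The planar argument uses a rescaling in the spirit of Zalcman \cite{Za} and the Hopf differential. The latter was applied to stationary multivalued maps by C.-C.~Lin \cite{CL} and by Hirsch and Spolaor \cite{HS}; see \cite{Q} for higher dimensions. Those works treat a finite number of sheets and no source terms, and we do not use their results. The compactness of the traceless stress in Theorem \ref{thm:limit} recalls Delort's theorem \cite{D}, and the defect is of the kind found by Cioranescu and Murat \cite{CM}. The counterexample combines the cone-valued energy of Ericksen's liquid crystal model \cite{L}, lowest Landau level trial states \cite{ABD}, and the lens transform \cite{C}.

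Section \ref{sec:prel} reduces the problem to an elliptic system on time slices. Section \ref{sec:decay} proves a uniform decay estimate for the density at the vacuum. Theorems \ref{thm:stab} and \ref{thm:limit} are proved in Section \ref{sec:stab}, and Theorem \ref{thm:ce} in Section \ref{sec:ce}.

\section{Notations and Preliminaries}\label{sec:prel}

We write $B_r(x)$ for balls, $B_r=B_r(0)$, $Z=\{u=0\}$, and $\dist(x,\emptyset)=\infty$. We set
\[
\SS=\TT-\tfrac12K\,\mathbb I .
\]
Recall that $\nabla u=0$ almost everywhere on each level set of $u\in H^1_{loc}$.

Let $Q\subset\R^m$ be open and let $0\le u\in C(Q)\cap H^1_{loc}(Q)$. We call a distribution \emph{tame} if it has the form $\diver(uh)+k$, where $h\in L^2_{loc}$, $k\in L^1_{loc}$, and $k=0$ a.e.\ on $Z$. We use this notion both in space and in space-time.

\begin{lem}\label{lem:tame}
A tame distribution which vanishes on $\{u>0\}$ vanishes on $Q$.
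\end{lem}

\begin{proof}
Let $\phi\in C_c^\infty(Q)$, and let $\chi$ be smooth with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. The function $\phi\chi(u/\delta)$ belongs to $H^1\cap L^\infty$ and has compact support in $\{u>0\}$. By mollification it is an admissible test function, so
\[
\int\chi(u/\delta)\,(k\phi-uh\cdot\nabla\phi)=\int\phi\,\frac u\delta\,\chi'(u/\delta)\,h\cdot\nabla u .
\]
The right integrand is bounded by $C|\phi||h||\nabla u|\mathbf 1_{\{\delta\le u\le2\delta\}}$. Let $\delta\to0$ and use dominated convergence.
\end{proof}

\begin{defn}
A \emph{balanced state} with sources $a,b\in L^2_{loc}(\R^d)$ is a pair $(u,\Lambda)$ with $0\le u\in C\cap H^1_{loc}(\R^d)$ and $\Lambda\in L^2_{loc}(\R^d)$ such that
\begin{gather}
\diver(u\nabla u)=K+ua,\qquad \diver J=ub,\qquad\nabla\wedge J=2\nabla u\wedge\Lambda,\label{eq:outer}\\
\diver\SS=a\nabla u+b\Lambda.\label{eq:inner}
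\end{gather}
\end{defn}

The next lemma does not assume \eqref{eq:inner}. Its last part shows that \eqref{eq:inner} is a condition on the vacuum only: it says that no force acts there.

\begin{lem}\label{lem:basic}
Let $(u,\Lambda)$ have the regularity above and satisfy \eqref{eq:outer}. Let $0\le\phi\in C_c^\infty$ and $\delta>0$. Then:
\begin{itemize}
\item[(i)] $\int K\phi^2\le C\int u^2|\nabla\phi|^2+u|a|\phi^2$, and $\Delta u\ge a\mathbf 1_{\{u>0\}}$;
\item[(ii)] $\int_{\{u\le\delta\}}K\phi\le\delta\int|a|\phi+|\nabla u||\nabla\phi|$, so that $\Lambda=0$ a.e.\ on $Z$;
\item[(iii)] on every ball in $\{u>0\}$ there is a continuous $S$, unique up to a constant, such that $\nabla S=\Lambda/u$, $\psi=ue^{iS}\in H^2_{loc}$, and
\begin{equation}\label{eq:psi}
\nabla\psi=(\nabla u+i\Lambda)e^{iS},\qquad\Delta\psi=(a+ib)e^{iS};
\end{equation}
\item[(iv)] identity \eqref{eq:inner} holds in $\{u>0\}$.
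\end{itemize}
\end{lem}

\begin{proof}
Compactly supported functions in $H^1\cap L^\infty$ are admissible test functions in \eqref{eq:outer}. Testing the first equation with $\phi^2$ gives the first claim. Testing it with $\phi g(u)$, for $g$ bounded and Lipschitz, gives
\[
\int\phi\big[(g+ug')|\nabla u|^2+g|\Lambda|^2\big]=-\int ug\,(\nabla u\cdot\nabla\phi+a\phi).
\]
The choice $g(s)=(s+\delta)^{-1}$ with $\delta\to0$ completes (i). The choice $g(s)=\min\{1,\delta/s\}$ gives (ii).

On a ball in $\{u>0\}$, test the third equation with $\phi/u^2$. This shows that $\Lambda/u$ is curl free, hence equal to $\nabla S$ with $S\in H^1_{loc}$. The first two equations combine into $\diver(\bar\psi\nabla\psi)=|\nabla\psi|^2+u(a+ib)$, and testing with $\phi/\bar\psi$ gives \eqref{eq:psi}. Thus $\psi\in H^2_{loc}\subset C^{0,1/2}_{loc}$, and $S$ is a continuous argument of $\psi$. Finally $\SS=\RE(\nabla\bar\psi\otimes\nabla\psi)-\frac12|\nabla\psi|^2\mathbb I$, so $\diver\SS=\RE(\Delta\bar\psi\,\nabla\psi)=a\nabla u+b\Lambda$.
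\end{proof}

We call $\psi$ a \emph{local wave function}. The circulation along a loop in $\{u>0\}$ is the increment of $S$ continued along the loop, and the gap of a state is defined as in Definition \ref{def:gap}. Balanced states are invariant under
\begin{equation}\label{eq:scale}
(u,\Lambda,a,b)(x)\mapsto m^{-1}(u,r\Lambda,r^2a,r^2b)(z+rx),\qquad m,r>0,\ z\in\R^d,
\end{equation}
and this transformation preserves the gap.

\begin{prop}\label{prop:slice}
Let $(u,\Lambda)$ be a continuous GCP solution with $\mathcal N\le M$. For almost every $t$, the pair $(u,\Lambda)(t)$ is a balanced state with sources
\[
a=2u^{2\gamma-1}-2\lambda,\qquad b=-2\d_tu,
\]
and $\|u(t)\|_{L^\infty}+\|a(t)\|_{L^2}+\|b(t)\|_{L^2}\le C(M)$. Moreover $t\mapsto(\rho,J)(t)$ is Lipschitz with values in $H^{-3}(\R^d)$, with constant $C(M)$.
\end{prop}

\begin{proof}
Equations \eqref{eq:outer} restate \eqref{eq:lambda}, the continuity equation and \eqref{eq:irr}. Lemma \ref{lem:basic} gives $\Delta u\ge-2|\lambda|$. Since $d\le3$, the local maximum estimate \cite[Theorem 8.17]{GT} yields $\|u(t)\|_{L^\infty}\le CM$. The bounds on $a$ and $b$ follow. The Lipschitz bound follows from \eqref{eq:weak}, because $L^1\subset H^{-2}$ and $\rho(t)$ is bounded in $L^2$.

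By the first equation in \eqref{eq:outer}, the momentum equation is equivalent to
\begin{equation}\label{eq:mom}
\d_t(u\Lambda)+\diver\SS+\nabla\big(p(\rho)-\tfrac12ua\big)=0 .
\end{equation}
Hence $\diver\SS-a\nabla u-b\Lambda$ is tame in space-time. By Lemma \ref{lem:basic}(iv) it vanishes on the open set $\{(t,x):u>0\}$. By Lemma \ref{lem:tame} it vanishes everywhere, so \eqref{eq:inner} holds for almost every $t$.
\end{proof}

We end with some facts specific to $d=2$. Let $\d=\frac12(\d_1-i\d_2)$ and $\nabla^\perp=(-\d_2,\d_1)$. The Hopf differential
\[
\Phi=2(\SS_{11}-i\SS_{12})=(\d_1u-i\d_2u)^2+(\Lambda_1-i\Lambda_2)^2
\]
satisfies $\bar\d\Phi=(\diver\SS)_1-i(\diver\SS)_2$. A direct computation gives
\begin{equation}\label{eq:hopf}
|\Phi|=|\Lambda+\nabla^\perp u|\,|\Lambda-\nabla^\perp u|\ \ge\ \big||\Lambda|^2-|\nabla u|^2\big| .
\end{equation}
For a local wave function we have $2|\d\psi|=|\Lambda+\nabla^\perp u|$ and $2|\d\bar\psi|=|\Lambda-\nabla^\perp u|$. We also use a standard consequence of the Cauchy integral formula:
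\begin{itemize}
\item[(C)] if $f_n$ and $\bar\d f_n$ are bounded in $L^1_{loc}(\R^2)$, then $f_n$ is precompact in $L^q_{loc}$ for every $q<2$.
\end{itemize}
In particular, a planar balanced state has $\Phi\in L^{4/3}_{loc}$.

\section{Decay of the density at the vacuum}\label{sec:decay}

The goal of this section is the following estimate, in which the constant does not depend on the qualitative regularity assumed.

\begin{prop}\label{prop:decay}
Let $(u,\Lambda)$ be a balanced state with gap $\kappa$ and with $\|u\|_{L^\infty}+\|a\|_{L^2}+\|b\|_{L^2}\le M$. If $d=3$, assume that $u$ is locally H\"older continuous. Then for $0<\beta<\beta_\kappa$,
\[
\|u\|_{C^{0,\beta}(\R^d)}\le C(d,\kappa,\beta)\,M .
\]
\end{prop}

We first show that decay at the vacuum implies compactness.

\begin{lem}\label{lem:comp}
Let $0<\sigma\le\frac12$, and let $(u_n,\Lambda_n)$ be balanced states with gap $\kappa$. Assume that for every $R$ and all large $n$,
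\[
u_n\le C_R\min\{1,\dist(\cdot,Z_n)^\sigma\}\ \text{ on }B_R,\qquad\|a_n\|_{L^2(B_R)}+\|b_n\|_{L^2(B_R)}\le C_R .
\]
Then $u_n$ is bounded in $C^{0,\sigma}_{loc}$. A subsequence of $(u_n,\Lambda_n)$ converges in $H^1_{loc}\times L^2_{loc}$ to a balanced state with gap $\kappa$, whose sources are the weak limits of $a_n,b_n$.
\end{lem}

\begin{proof}
Let $x\in B_R\setminus Z_n$ and $s=\min\{1,\dist(x,Z_n)\}$. On $B_s(x)$ the local wave function satisfies $|\psi_n|\le Cs^\sigma$. By the interior $H^2$ estimate,
\[
[\psi_n]_{C^{0,1/2}(B_{s/2}(x))}\le Cs^{-\frac12}\|\psi_n\|_{L^\infty(B_s(x))}+Cs^{\frac{3-d}2}\|\Delta\psi_n\|_{L^2(B_s(x))}\le Cs^{\sigma-\frac12}.
\]
Hence $|u_n(x)-u_n(x')|\le C|x-x'|^\sigma$ if $|x-x'|<s/2$. If $|x-x'|\ge s/2$, both values are at most $C|x-x'|^\sigma$. This proves the H\"older bound, and we may assume $u_n\to u$ locally uniformly.

On small balls in $\{u>0\}$ the $\psi_n$ are bounded in $H^2$, so a subsequence converges uniformly and in $H^1$. Therefore $(\nabla u_n,\Lambda_n)$ converges in $L^2_{loc}(\{u>0\})$, and so do the circulations along loops in $\{u>0\}$. By Lemma \ref{lem:basic}(i) and (ii), the integral of $K_n$ over $\{u\le\delta\}\cap B_R$ is at most $C\delta$ for large $n$. Setting $\Lambda=0$ on $Z$, we obtain convergence in $H^1_{loc}\times L^2_{loc}$. Equations \eqref{eq:outer} and \eqref{eq:inner} and the gap condition pass to the limit.
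\end{proof}

The gap enters through a Liouville theorem.

\begin{lem}\label{lem:liou}
Let $0<\sigma\le\beta<\beta_\kappa$. Let $(u,\Lambda)$ be a balanced state with $a=b=0$ and gap $\kappa$. If $u(0)=0$, $u\in C^{0,\sigma}_{loc}$ and $u\le C(1+|x|)^\beta$, then $u\equiv0$.
\end{lem}

\begin{proof}
Suppose $u\not\equiv0$. Let $H(z,r)$ be the mean of $u^2$ on $\d B_r(z)$, and set
\[
D(z,r)=\int_{B_r(z)}K,\qquad N(z,r)=rD(z,r)\Big/\int_{\d B_r(z)}u^2 .
\]
Test the first equation in \eqref{eq:outer} with radial functions, and \eqref{eq:inner} with radial fields. For almost every $r$ this gives
\[
D=\int_{\d B_r(z)}u\,\d_ru,\qquad D'=\frac{d-2}rD+2\int_{\d B_r(z)}\big((\d_ru)^2+\Lambda_r^2\big),
\]
where $\Lambda_r$ is the radial component. Wherever $H>0$, it follows that
\begin{equation}\label{eq:freq}
\frac{rH'}{H}=2N,\qquad N'=\frac{2r}{\int_{\d B_r(z)}u^2}\int_{\d B_r(z)}\Big[\Big(\d_ru-\frac Nru\Big)^2+\Lambda_r^2\Big]\ge0 .
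\end{equation}
Since $u^2$ is subharmonic, $H$ is nondecreasing and
\begin{equation}\label{eq:sup}
\sup_{B_r(z)}u^2\le CH(z,2r).
\end{equation}
So $H>0$ for large $r$. By \eqref{eq:freq}, $\log H$ is convex in $\log r$, hence $H>0$ for all $r$. The limit $N(z,\infty)$ is the growth exponent of $\sup_{B_r(z)}u$, so it does not depend on $z$. The H\"older and growth assumptions, together with convexity, give
\begin{equation}\label{eq:Nb}
\sigma\le N(z,r)\le\beta\qquad\text{for all }z\in Z,\ r>0 .
\end{equation}

Let $\mathcal C$ be the class of balanced states with zero sources and gap $\kappa$ which satisfy $u(0)=0$, $H(0,1)=1$ and \eqref{eq:Nb}. It is not empty. It is invariant under \eqref{eq:scale} when $z\in Z$ and $m^2=H(z,r)$. By \eqref{eq:freq}, \eqref{eq:sup} and \eqref{eq:Nb}, its elements satisfy, with uniform constants,
\[
u\le C(1+|x|)^\beta\ \text{ on }\R^d,\qquad u\le C_R\dist(\cdot,Z)^\sigma\ \text{ on }B_R .
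\]
Lemma \ref{lem:comp} applies, and the limits satisfy \eqref{eq:Nb} for the same reason as above. Thus $\mathcal C$ is compact, and $N(0,1)$ attains its minimum $N_*\in[\sigma,\beta]$ on $\mathcal C$. By invariance, $N(z,r)\ge N_*$ for every element of $\mathcal C$, every zero $z$ and every $r$.

By monotonicity, a minimizer has $N(0,r)=N_*$ for $r\le1$. Blowing it up at the origin, we find an element of $\mathcal C$ with $N(0,\cdot)\equiv N_*$. For this element $N(z,\infty)=N_*$, and hence $N(z,\cdot)\equiv N_*$, at every zero $z$. By \eqref{eq:freq},
\[
(x-z)\cdot\nabla u=N_*u,\qquad(x-z)\cdot\Lambda=0\qquad\text{for all }z\in Z .
\]
Subtracting the case $z=0$ gives $z\cdot\nabla u=z\cdot\Lambda=0$. Therefore $Z$ is a proper linear subspace. The local wave functions are harmonic, constant in the directions of $Z$, and satisfy $x\cdot\nabla\psi=N_*\psi$.

If $Z$ has codimension one, $\psi$ is linear on each half-space and $N_*=1$. If $Z$ has codimension three, $\psi$ is single valued and extends harmonically across the origin, so $N_*\ge1$. Both cases contradict $N_*<\frac12$. If $Z$ has codimension two, then on the universal cover of its complement
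\[
\psi=r^{N_*}\big(Ae^{iN_*\theta}+Be^{-iN_*\theta}\big).
\]
The modulus is $2\pi$-periodic in $\theta$ and $0<2N_*<1$, so $AB=0$. Circles around $Z$ then have circulation $\pm2\pi N_*$. This contradicts the gap, since $0<2\pi N_*<\kappa$.
\end{proof}

In the next two lemmas $(u,\Lambda)$ is a balanced state with gap $\kappa$ and with $\|u\|_{L^\infty}+\|a\|_{L^2}+\|b\|_{L^2}\le1$. We put $\eta(x)=(1-|x|)_+$, and we assume $Z\neq\emptyset$.

\begin{lem}\label{lem:boot}
Let $0<\beta<\beta_\kappa$. If $\eta u\le C\dist(\cdot,Z)^\sigma$ for some $C$ and some $\sigma>0$, then $\eta u\le C(d,\kappa,\beta)\dist(\cdot,Z)^\beta$.
\end{lem}

\begin{proof}
We may assume $\sigma\le\beta$. For $0<\eps\le1$ let
\[
\omega(r)=\max\{r^\beta,\eps^{\beta-\sigma}r^\sigma\},\qquad L=\sup_{x\notin Z}\frac{\eta(x)u(x)}{\omega(\dist(x,Z))}.
\]
We claim that there is $C_\sigma=C(d,\kappa,\beta,\sigma)$ such that $L\le C_\sigma$ whenever $L$ is finite. The claim proves the lemma. Indeed, letting $\eps\to0$ gives $\eta u\le C_\sigma\dist(\cdot,Z)^\beta$. Then $L$ is finite for $\sigma=\beta$, and the claim gives the constant $C_\beta$.

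If the claim fails, there are states and parameters $\eps_n$ with finite $L_n\to\infty$. Choose $x_n$, and a nearest zero $z_n$ at distance $r_n$, such that
\[
\eta(x_n)\,m_n\ge\tfrac12L_n\,\omega_n(r_n),\qquad m_n=u_n(x_n).
\]
Since $m_n\le1$ and $\omega_n(r)\ge r^\beta$, we have $r_n/\eta(x_n)\to0$. Apply \eqref{eq:scale} with $z_n,r_n,m_n$, and call the new states $(\tilde u_n,\tilde\Lambda_n)$. Their sources have $L^2$ norm at most $2L_n^{-1}r_n^{2-d/2-\beta}\to0$.

For fixed $R$ and large $n$ we have $\eta\ge\eta(x_n)/2$ on $B_{Rr_n}(z_n)$. Also $\omega_n(rs)\le\omega_n(r)\max\{s^\sigma,s^\beta\}$. Hence
\[
\tilde u_n\le4\max\big\{\dist(\cdot,\tilde Z_n)^\sigma,\ \dist(\cdot,\tilde Z_n)^\beta\big\}\quad\text{on }B_R .
\]
Moreover $\tilde u_n(0)=0$, and $\tilde u_n=1$ at a point of the unit sphere. Lemma \ref{lem:comp} yields a nonzero limit which contradicts Lemma \ref{lem:liou}.
\end{proof}

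In the plane, continuity alone implies the hypothesis of Lemma \ref{lem:boot}. To see this we blow up at a positive level of $u$, where the state is already known to be regular.

\begin{lem}\label{lem:plane}
Let $d=2$ and $0<\sigma<\min\{\frac\kappa{2\pi},\frac14\}$. Then $\eta u\le C\dist(\cdot,Z)^\sigma$, with $C$ depending on the state.
\end{lem}

\begin{proof}
For $\delta>0$ let
\[
L_\delta=\sup_{u(x)>\delta}\frac{\eta(x)\,(u(x)-\delta)}{\dist(x,\{u\le\delta\})^\sigma}.
\]
This is finite, because $u\in C^{0,1/2}_{loc}(\{u>0\})$. It suffices to show that $L_\delta$ is bounded as $\delta\to0$. Suppose that $L_{\delta_n}\to\infty$.

\emph{Step 1: the blow-up.} Select $x_n$, $z_n\in\{u\le\delta_n\}$ and $r_n$ as in the previous proof, now with $m_n=u(x_n)-\delta_n\ge\frac12L_{\delta_n}r_n^\sigma$. Let $(u_n,\Lambda_n)$ be the states given by \eqref{eq:scale}, and put
\[
\tau_n=\delta_n/m_n,\qquad W_n=(u_n-\tau_n)_+ .
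\]
The sources tend to zero in $L^2$. We have $W_n(0)=0$, and $W_n=1$ at a point of the unit circle. For fixed $R$ and large $n$, $W_n\le4\dist(\cdot,\{W_n=0\})^\sigma$ on $B_R$. Since $\Phi\in L^{4/3}_{loc}$, for $|y|,s\le R$ we also have
\begin{equation}\label{eq:hs}
\int_{B_s(y)}|\Phi_n|\le Cm_n^{-2}(sr_n)^{1/2}=o(1)\,s^{1/2}.
\end{equation}

Let $y\in B_R$ and $s=\dist(y,\{W_n=0\})>0$. On $B_s(y)$ we have $0<W_n\le Cs^\sigma$ and $\Delta W_n\ge-|a_n|$. Caccioppoli's inequality gives $\int_{B_{s/2}(y)}|\nabla u_n|^2\le Cs^{2\sigma}$. By \eqref{eq:hopf} and \eqref{eq:hs}, the same bound holds for $|\nabla\psi_n|^2$. The interior estimate, applied to $\psi_n$ minus its mean, gives $[\psi_n]_{C^{0,1/2}(B_{s/4}(y))}\le Cs^{\sigma-1/2}$. As in Lemma \ref{lem:comp}, $W_n$ is bounded in $C^{0,\sigma}_{loc}$.

Along a subsequence, $W_n\to W$ locally uniformly and $\tau_n\to\tau\in[0,\infty]$. The limit satisfies $W(0)=0$, $W\not\equiv0$ and $0\le W\le4|y|^\sigma$. It is subharmonic on $\{W>0\}$, and hence on $\R^2$.

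\emph{Step 2: a circle in $\{W>0\}$.} We use the argument behind Wiman's theorem. Let $D(r)=\int_{B_r}|\nabla W|^2$, and suppose that $W$ has a zero on every circle $\d B_r$. Wirtinger's inequality gives, for almost every $r$,
\[
D(r)\le\int_{\d B_r}W\d_rW\le2r\,\|r^{-1}\d_\theta W\|_{L^2(\d B_r)}\|\d_rW\|_{L^2(\d B_r)}\le rD'(r).
\]
Then $D(r)\ge cr$ for large $r$, whereas Caccioppoli's inequality gives $D(r)\le Cr^{2\sigma}$. So $\{W>0\}$ contains a closed annulus $A$ centred at the origin.

On small discs in $\{W>0\}$ the gradients $\nabla\psi_n$ converge in $L^2$, along a subsequence, to the gradient of a harmonic function $\psi$. The functions $\d\psi$ and $\d\bar\psi$ are holomorphic, and by \eqref{eq:hs} their product vanishes. Their moduli are the limits of $\frac12|\Lambda_n\pm\nabla^\perp u_n|$, so they are globally defined on $A$. By unique continuation one of them vanishes on $A$. Thus, for one choice of the sign,
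\begin{equation}\label{eq:conf}
\Lambda_n\mp\nabla^\perp u_n\to0\quad\text{in }L^2(A).
\end{equation}

\emph{Step 3: the circulation.} Set
\[
h_n=(1+\tau_n)\log\frac{W_n+\tau_n}{1+\tau_n},\qquad
h=\begin{cases}(1+\tau)\log\frac{W+\tau}{1+\tau}&\text{if }\tau<\infty,\\ W-1&\text{if }\tau=\infty.\end{cases}
\]
On compact subsets of $\{W>0\}$, $h_n\to h$ uniformly and $(1+\tau_n)/u_n$ is bounded. There we also have
\[
\Delta h_n=(1+\tau_n)\Big(\frac{|\Lambda_n|^2-|\nabla u_n|^2}{u_n^2}+\frac{a_n}{u_n}\Big)\to0\quad\text{in }L^1 .
\]
So $h$ is harmonic on $\{W>0\}$. On $\{W=0\}$ it takes its minimum value, possibly $-\infty$. Hence $h$ is subharmonic on $\R^2$.

Let $\chi$ be smooth and radial, equal to $1$ on the disc enclosed by $A$ and to $0$ beyond $A$. Then $\mathfrak m=\int h\Delta\chi$ is the mass of $\Delta h$ on that disc. It is positive. Otherwise $h$ would be harmonic there with a minimum at the origin, hence constant, although $W>0$ on $A$.

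The circulation of the $n$-th state along a circle $\d B_r\subset A$ is $\Gamma_n=-\int_Au_n^{-1}\Lambda_n\cdot\nabla^\perp\chi$. By \eqref{eq:conf},
\[
(1+\tau_n)\Gamma_n=\mp\int_A\nabla h_n\cdot\nabla\chi+o(1)\to\pm\mathfrak m .
\]
If $\tau=\infty$, then $\Gamma_n\ne0$ for large $n$ and $\Gamma_n\to0$. If $\tau<\infty$, then $h\le(1+\tau)\sigma\log|y|+C$ at infinity, so $\mathfrak m\le2\pi(1+\tau)\sigma$ by Jensen's formula. In this case $\lim|\Gamma_n|\in(0,2\pi\sigma]\subset(0,\kappa)$. Both cases contradict the gap.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decay}]
By \eqref{eq:scale} we may take $M=1$. Suppose $Z\ne\emptyset$. The hypothesis of Lemma \ref{lem:boot} holds by assumption if $d=3$, and by Lemma \ref{lem:plane} if $d=2$. Evaluating its conclusion at the origin and translating, we get $u\le C\dist(\cdot,Z)^\beta$ on $\R^d$. This bound is trivial if $Z=\emptyset$. The first paragraph of the proof of Lemma \ref{lem:comp} turns it into the H\"older estimate.
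\end{proof}

\section{Stability of weak solutions with vacuum}\label{sec:stab}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Part (i) follows from Propositions \ref{prop:slice} and \ref{prop:decay}. Fix $\beta\in(0,\beta_\kappa)$. For a suitable constant $C$, almost every time slice of every solution belongs to the set $\mathcal K$ of balanced states with gap $\kappa$ and
\[
\|u\|_{H^1}+\|\Lambda\|_{L^2}+\|u\|_{C^{0,\beta}}+\|a\|_{L^2}+\|b\|_{L^2}\le C .
\]
By Lemma \ref{lem:comp}, $\mathcal K$ is compact in the metrizable space $X=H^1_{loc}\times L^2_{loc}$.

The map $(u,\Lambda)\mapsto(\rho,J)$ is continuous from $\mathcal K$ to $H^{-3}_{loc}$. It is injective, because $\Lambda=0$ on $Z$. Hence its image is compact and its inverse is uniformly continuous. The curves $t\mapsto(\rho_n,J_n)(t)$ are uniformly Lipschitz in $H^{-3}$. After a modification on a null set of times, the curves $t\mapsto(u_n,\Lambda_n)(t)$ therefore take values in $\mathcal K$ and are equicontinuous in $X$. By the Arzel\`a--Ascoli theorem a subsequence converges in $C([0,T];X)$.

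The limit takes values in $\mathcal K$, so it has gap $\kappa$. The H\"older bound makes $u$ continuous in $(t,x)$. We may assume that $\lambda_n$ and $\d_tu_n$ converge weakly-$*$ in $L^\infty_tL^2_x$. Every nonlinear term in \eqref{eq:weak}, \eqref{eq:irr} and \eqref{eq:lambda} passes to the limit, and $\mathcal N\le M$ by lower semicontinuity.
\end{proof}

Without a gap, the traceless part of the stress is still compact in the plane.

\begin{proof}[Proof of Theorem \ref{thm:limit}]
By Proposition \ref{prop:slice}, along a subsequence $(\rho_n,J_n)(t)\rightharpoonup(\rho,J)(t)$ in distributions for every $t$. Fix a time at which all slices are balanced and satisfy the uniform bounds. Then $u_n\to u=\sqrt\rho$ in $L^2_{loc}$ and weakly in $H^1$.

By \eqref{eq:outer} and \eqref{eq:inner}, the quantities $\Delta\rho_n$, $\diver J_n$, $\nabla\wedge J_n$ and $\bar\d\Phi_n$ are bounded in $L^1$. By (C), the sequences $\nabla\rho_n$, $J_n$ and $\Phi_n$ are precompact in $L^1_{loc}$. Hence, locally in measure on $\{u>0\}$,
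\[
\nabla u_n\to\nabla u,\qquad\Lambda_n\to\Lambda:=J/u .
\]
On $\{u=0\}$ both sequences tend to zero locally in measure by Lemma \ref{lem:basic}(ii), and we set $\Lambda=0$ there. It follows that $J=u\Lambda$, that $(\nabla u_n,\Lambda_n)$ converges in $L^q_{loc}$ for $q<2$, and that $\Phi_n\to\Phi$ in $L^1_{loc}$, where $\Phi$ is the Hopf differential of $(u,\Lambda)$. By dominated convergence the same holds in space-time.

Along a further subsequence, define $\Pi$ as the weak-$*$ limit of
\[
\tfrac12\big(|\nabla u_n-\nabla u|^2+|\Lambda_n-\Lambda|^2\big),
\]
which is bounded in $L^\infty_tL^1_x$. Since $\SS_n\to\SS$, we have $\TT_n=\SS_n+\frac12K_n\mathbb I\rightharpoonup\TT+\Pi\,\mathbb I$. Moreover
\[
\nabla\wedge J-2\nabla u\wedge\Lambda=\lim_n2(\nabla u_n-\nabla u)\wedge(\Lambda_n-\Lambda).
\]
This proves \eqref{eq:limit}. If the limit satisfies \eqref{eq:weak}, then $\nabla\Pi=0$, and $\Pi=0$ because $\Pi(t)$ has finite mass. The converse is clear. By its definition, $\Pi$ vanishes exactly when the convergence is strong.

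Finally, \eqref{eq:hopf} gives
\[
0\le K_n-2|\nabla u_n\wedge\Lambda_n|=\min_\pm|\Lambda_n\pm\nabla^\perp u_n|^2\le|\Phi_n| .
\]
So $K_n-2|\nabla u_n\wedge\Lambda_n|$ converges in $L^1_{loc}$ to $K-2|\nabla u\wedge\Lambda|$. When $\nabla u_n\wedge\Lambda_n\ge0$, this gives $2\Pi=\nabla\wedge J-2\nabla u\wedge\Lambda$.
\end{proof}

\section{Rotating vortex arrays and the loss of stability}\label{sec:ce}

In this section $d=\gamma=2$. We minimize the energy of a rotating trapped condensate among states whose quantum of circulation is $2\pi/n^2$. Minimality ensures that no force acts on the vortices. The lens transform then removes the trap.

\subsection{The variational problem}

Let $R\ge3$ be a large number, to be fixed independently of $n$. Set $\Omega=\sqrt{1-2R^{-2}}$, $\mu=1+\Omega$, $y^\perp=(-y_2,y_1)$, and
\begin{equation}\label{eq:F}
F(u,\Lambda)=\int\frac12|\nabla u|^2+\frac12|\Lambda-\Omega y^\perp u|^2+\frac{1-\Omega^2}2|y|^2\rho+\frac12\rho^2-\mu\rho\ dy .
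\end{equation}
Since $\Omega<1$, there are constants $c,C>0$ depending on $R$ such that
\begin{equation}\label{eq:coer}
F\ge c\int\big(K+(1+|y|^2)\rho+\rho^2\big)-C .
\end{equation}
On its sublevel sets, weak convergence in $H^1\times L^2$ implies strong convergence of $u$ in $L^2$. Hence $F$ is weakly lower semicontinuous.

Let $n\ge2$ and $\nu=n^2$. Let $\mathcal H_n$ be the space of $w\in H^1(\R^2;\mathbf C)$ with $|y|w\in L^2$ which are invariant under the rotation by $2\pi/n$. To each $w$ we associate
\[
u=|w|,\qquad\Lambda=\frac{\IM(\bar w\nabla w)}{\nu|w|}\,\mathbf 1_{\{w\neq0\}} ,
\]
and we write $F(w)=F(u,\Lambda)$. By polar factorization \cite{AM1}, $|\nabla w|^2=|\nabla u|^2+\nu^2|\Lambda|^2$ and \eqref{eq:irr} holds.

\begin{prop}\label{prop:min}
The functional $F$ has a minimizer on $\mathcal H_n$. The associated pair $(u_n,\Lambda_n)$ is a balanced state with locally H\"older continuous $u_n$ and with circulations in $2\pi\nu^{-1}\Z$. Its local wave functions solve
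\begin{equation}\label{eq:GP}
-\tfrac12\Delta\Psi+\tfrac12|y|^2\Psi+|\Psi|^2\Psi+i\Omega\,y^\perp\cdot\nabla\Psi=\mu\Psi .
\end{equation}
Moreover, with $C$ independent of $n$,
\begin{gather}
\int(1+|y|^2)K_n+(1+|y|^4)\rho_n\le C,\label{eq:wb}\\
\int y\cdot J_n=0,\qquad\int K_n+\rho_n^2=\int|y|^2\rho_n .\label{eq:vir}
\end{gather}
\end{prop}

\begin{proof}
We omit the index $n$. By \eqref{eq:coer}, a minimizing sequence has a weak limit $w\in\mathcal H_n$. The currents $J=\nu^{-1}\IM(\bar w\nabla w)$ converge weakly. So the weak limit of the fields $\Lambda$ agrees on $\{w\ne0\}$ with the field associated with $w$. Replacing it by zero on $\{w=0\}$ does not increase $F$. Thus $w$ is a minimizer.

\emph{Continuity.} In this paragraph constants may depend on $n$, and we work in a bounded set. Consider a disc $B_r(x)$ with $x=0$ or with $r<|x|\sin(\pi/n)$. Replace $w$ by its harmonic extension $w'$ on this disc and on its rotated copies. The result belongs to $\mathcal H_n$. Sobolev's inequality bounds $w$ and $w'$ in $L^8$. Writing $D(x,r)=\int_{B_r(x)}|\nabla w|^2$, minimality therefore gives
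\[
D(x,r)\le C\int_{B_r(x)}\big(|\nabla w'|^2+1+|w|^4+|w'|^4\big)\le Cr\,\d_rD(x,r)+Cr
\]
for almost every such $r$. Hence, for some $\sigma>0$,
\[
r^{-2\sigma}D(x,r)\le r_0^{-2\sigma}D(x,r_0)+C\qquad\text{for admissible radii }r\le r_0 .
\]
Use this first at the origin, and then at $x\ne0$ with $r_0=|x|\sin(\pi/n)$ and $D(x,r_0)\le D(0,2|x|)$. We obtain $D(x,r)\le Cr^{2\sigma}$ for all discs. By Morrey's lemma $w$ is locally H\"older continuous.

\emph{The equations.} We use the variations $(1+\eps\phi)w$, $e^{i\nu\eps\phi}w$ and $w\circ(\mathrm{id}+\eps\zeta)^{-1}$, where $\phi$ and $\zeta$ are real, smooth and compactly supported. They preserve $\mathcal H_n$ when $\phi$ is invariant and $\zeta$ is equivariant under the rotation by $2\pi/n$. The first variations are linear and invariant under this rotation, so by averaging they vanish for all $\phi$ and $\zeta$.

The first two variations give \eqref{eq:outer} with
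\[
a=(|y|^2+2\rho-2\mu)u-2\Omega\,y^\perp\cdot\Lambda,\qquad b=2\Omega\,y^\perp\cdot\nabla u .
\]
By \eqref{eq:psi}, this is \eqref{eq:GP}. With $V=\frac12|y|^2\rho+\frac12\rho^2-\mu\rho$, the third variation gives
\[
\int\SS:\nabla\zeta=\int(V-\Omega\,y^\perp\cdot J)\diver\zeta+\rho\,y\cdot\zeta-\Omega\,\zeta^\perp\cdot J+\Omega\,J\cdot(y^\perp\cdot\nabla)\zeta .
\]
Every term on the right contains a factor $u$, so $\diver\SS$ is tame. Lemma \ref{lem:tame} and Lemma \ref{lem:basic}(iv) then give \eqref{eq:inner}. Locally $w=ue^{i\nu S}$, so the circulations lie in $2\pi\nu^{-1}\Z$.

\emph{The bounds.} Since $F(w)\le F(0)=0$, the integral in \eqref{eq:coer} is bounded uniformly in $n$. The first equation in \eqref{eq:outer} implies
\[
\tfrac12\Delta\rho\ge(1-\Omega)(K+|y|^2\rho)-2\mu\rho .
\]
Test it with $|y|^2\chi(y/k)$, where $\chi$ is a cutoff function, and let $k\to\infty$. This gives \eqref{eq:wb}. The identities \eqref{eq:vir} follow from the variations $e^{i\nu\eps|y|^2/2}w$ and $(1+\eps)\,w((1+\eps)y)$.
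\end{proof}

\subsection{The associated solutions}

For $t\in\R$ let $\ell=\sqrt{1+t^2}$, let $\mathcal R$ be the rotation by the angle $\Omega\arctan t$, and let $y=\mathcal R^{-1}x/\ell$. To a pair $(u,\Lambda)$ we associate
\begin{equation}\label{eq:lens}
\tilde u(t,x)=\ell^{-1}u(y),\qquad\tilde\Lambda(t,x)=\ell^{-2}\,\mathcal R\big(\Lambda(y)+t\,y\,u(y)\big).
\end{equation}

\begin{prop}\label{prop:lens}
The pairs $(\tilde u_n,\tilde\Lambda_n)$ are continuous GCP solutions on $\R\times\R^2$ which satisfy (i) and (ii) of Theorem \ref{thm:ce}.
\end{prop}

\begin{proof}
We omit the index $n$. If $\Psi$ is a local wave function, then \eqref{eq:GP} and a direct computation show that
\[
\psi(t,x)=\ell^{-1}\exp\Big(\frac{it|x|^2}{2\ell^2}-i\mu\arctan t\Big)\Psi(y)
\]
solves $i\d_t\psi=-\frac12\Delta\psi+|\psi|^2\psi$. Its hydrodynamic variables are \eqref{eq:lens}, and it is locally in $L^\infty_tH^2_x$. Define $\lambda=-\IM(\bar\psi\d_t\psi)/|\psi|$ on $\{\tilde u>0\}$ and $\lambda=0$ elsewhere. By Madelung's computation, \eqref{eq:weak}, \eqref{eq:irr} and \eqref{eq:lambda} hold in $\{\tilde u>0\}$. The chain rule gives
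\[
|\d_t\tilde u|+|\lambda|\le C\ell^{-1}\big((1+|y|^2)u+|y|K^{1/2}\big)(y),
\]
so \eqref{eq:wb} bounds $\mathcal N$ independently of $n$.

The residuals of the continuity equation, of \eqref{eq:irr} and of \eqref{eq:lambda} are tame. These equations therefore hold everywhere, by Lemma \ref{lem:tame}. The momentum equation is then equivalent to \eqref{eq:mom}. The tensor $\tilde\SS$ is the sum of $\ell^{-4}\mathcal R\,\SS(y)\,\mathcal R^T$ and of $\tilde u$ times a tensor in $L^2_{loc}$. By \eqref{eq:inner}, $\diver\tilde\SS$ is tame. So \eqref{eq:mom} also holds everywhere.

The mass is constant, and the transformation preserves circulations. By \eqref{eq:vir},
\[
E(t)=\ell^{-2}\int\tfrac12K+\tfrac12\rho^2+t\,y\cdot J+\tfrac{t^2}2|y|^2\rho\ dy=\tfrac12\int|y|^2\rho\,dy ,
\]
which does not depend on $t$.
\end{proof}

\subsection{The limit is rotational}

Along a subsequence, $(u_n,\Lambda_n)\rightharpoonup(u,\Lambda)$ in $H^1\times L^2$. Since $u_n$ is invariant under the rotation by $2\pi/n$, the limit $u$ is radial.

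\begin{prop}\label{prop:rot}
If $R$ is large enough, $(u,\Lambda)$ does not satisfy \eqref{eq:irr}.
\end{prop}

\begin{proof}
In this proof constants do not depend on $R$. Let $g=1-|y|^2/R^2=g_+-g_-$. Any pair with $F<\infty$ which satisfies \eqref{eq:irr} has $\int\Lambda\cdot\nabla^\perp u=\frac12\int\nabla\wedge J=0$. Also $\int u\,y^\perp\cdot\nabla^\perp u=-\int\rho$. Completing the square in \eqref{eq:F}, we find for such pairs
\begin{equation}\label{eq:bog}
F+\frac12\int g_+^2=\int\frac12|\Lambda-\Omega y^\perp u-\nabla^\perp u|^2+\frac12(\rho-g_+)^2+g_-\rho .
\end{equation}

\emph{Step 1: an upper bound for the minimum.} For $r=|y|\le R-2$ let $h=\frac12\log g+\frac\Omega2r^2$. There
\[
\Delta h=2\Omega-\frac{2R^2}{(R^2-r^2)^2}\ge2\Omega-\frac12>0 .
\]
Extend $h$ to $r>R-2$ as a radial harmonic function, so that $h\in C^1$. Then
\[
h(y)=c+\int\log\max\{|y|,s\}\,d\varsigma(s),
\]
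where $c$ is a constant and $\varsigma=d(rh')$ is a finite positive measure on $[0,R-2]$.

Put $\rho_*=e^{2h-\Omega r^2}$, so that $\rho_*=g$ for $r\le R-2$. At $r=R-2$ we have $\rho_*\le4/R$ and $\rho_*'<0$. Beyond this radius $(\log\rho_*)''\le-2\Omega$, so $\rho_*\le4R^{-1}e^{-\Omega(r-R+2)^2}$. Therefore
\[
\int\tfrac12(\rho_*-g_+)^2+g_-\rho_*\le C/R .
\]

Choose radii $s_j=s_{j,n}\in(0,R]$ such that $\frac1n\sum_j\delta_{s_j}\rightharpoonup\varsigma$. With $z=y_1+iy_2$, set
\[
P_n=\prod_j(z^n-s_j^n),\qquad w_n^*=e^{c-\Omega|y|^2/2}\,|P_n|^{1/\nu}\frac{P_n}{|P_n|}\in\mathcal H_n .
\]
Since $P_n$ is holomorphic, the associated pair satisfies $\Lambda=\Omega y^\perp u+\nabla^\perp u$. The function
\[
\tfrac1n\log|z^n-s^n|-\log\max\{|z|,s\}
\]
is at most $n^{-1}\log2$. It is $O(1/n)$ in $L^1_{loc}$, uniformly in $s$, because $\int_0^{2\pi}\big|\log|1-qe^{i\theta}|\big|\,d\theta$ is bounded for $0\le q\le1$. Hence $|w_n^*|^2\to\rho_*$ locally in measure, with a Gaussian majorant independent of $n$. By \eqref{eq:bog}, minimality and lower semicontinuity,
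\begin{equation}\label{eq:ub}
F(u,\Lambda)+\frac12\int g_+^2\le\lim_nF(w_n^*)+\frac12\int g_+^2\le\frac CR .
\end{equation}

\emph{Step 2: radial irrotational pairs violate this bound.} Suppose that the limit $(u,\Lambda)$ satisfies \eqref{eq:irr} for a sequence of values $R\to\infty$. By \eqref{eq:bog} and \eqref{eq:ub}, along this sequence
\[
\rho\to1,\qquad\Lambda-\nabla^\perp u-y^\perp u\to0\qquad\text{in }L^2(B_4).
\]
For a cutoff function $\chi\in C_c^\infty(B_4)$, condition \eqref{eq:irr} gives
\[
\int\chi^2K=\int\chi^2|\Lambda-\nabla^\perp u|^2-\int\nabla(\chi^2)\wedge J\le C+\frac12\int\chi^2K .
\]
So $u$ is bounded in $H^1(B_3)$. Being radial, it converges to $1$ uniformly on $A=\{1<|y|<2\}$. Consequently $\nabla u\rightharpoonup0$ and $\Lambda/u\rightharpoonup y^\perp$ in $L^2(A)$. By \eqref{eq:irr}, $\Lambda/u$ is curl free on $A$, as in Lemma \ref{lem:basic}. This contradicts $\nabla\wedge y^\perp=2$.
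\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ce}]
Fix $R$ as in Proposition \ref{prop:rot}. Properties (i) and (ii) are given by Proposition \ref{prop:lens}. The solutions converge weakly to the transform \eqref{eq:lens} of $(u,\Lambda)$. The term $t\,y\,u$ in \eqref{eq:lens} does not contribute to $\nabla\wedge J-2\nabla u\wedge\Lambda$. At each time this distribution is therefore a rescaled copy of the one in Proposition \ref{prop:rot}, and it is not zero. By \eqref{eq:limit}, $\Pi\neq0$ on every time interval. By Theorem \ref{thm:limit}, the momentum equation fails on every time interval.
\end{proof}

\end{document}
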